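\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\qed}{\hfill$\Box$}
\title{Schwinger-Dyson equations in several variables:\\
integration cycles and contact terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

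\begin{document}
\maketitle

\begin{abstract}\noindent
Salcedo and Seiler proved that in one variable every solution of the
Schwinger-Dyson equations (SDE) is a linear combination of contour integrals.
The same has been conjectured for several variables and for group manifolds.
We show that this conjecture is false in every dimension $n\ge2$, and we prove
a corrected version. For any density of rational type, every solution is an
integral over a cycle on all test functions that vanish to high order on a
certain set of codimension at least two. If the density has no poles or
essential singularities, every solution is uniquely the sum of a cycle
integral and a contact term located where the zero set of the density is not
quasi-homogeneous. An isolated singular point of the zero set carries exactly
$\mu-\tau$ contact terms, where $\mu$ and $\tau$ are its Milnor and Tjurina
numbers. For $n=3$ there can be infinitely many. The conjecture is true for
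heavy dense QCD on any finite lattice.
\end{abstract}

\noindent Keywords: Sign problem, Complex Langevin, Integration cycles

\tableofcontents

\section{Introduction}

The Complex Langevin (CL) method replaces a complex density $\rho$ by a
probability measure on the complexified configuration space. The resulting
expectation values may be wrong even when they obey all the Schwinger-Dyson
equations (SDE) of $\rho$. To understand such failures one needs to know the
general solution of the SDE.

In one variable the answer was conjectured by Salcedo \cite{Sal93} and proved
by Salcedo and Seiler \cite{SS}: the solutions are spanned by integrals along
closed paths and along paths joining zeroes of $\rho$. They left open the
extension to higher dimensions and to the group manifolds of lattice gauge
theory. Hansen, Mandl, Seiler and Sexty \cite{HMSS} state this extension as a
conjecture and support it by simulations in two variables. Mandl, Seiler and
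Sexty \cite{MSS} show, in any dimension, that the SDE together with suitable
bounds single out the original integral.

Here we decide the conjecture. It fails, and the additional solutions are
\emph{contact terms} located at singular points of the zero set of $\rho$.
Theorem 1 shows, for all densities of rational type in all dimensions, that
the failure is confined to codimension two. For densities without poles or
essential singularities, such as a fermion determinant times the exponential
of a polynomial action, Theorem 2 decomposes every solution into a cycle
integral and a contact term, with no assumption on the zero set. Theorem 3
counts the contact terms at isolated singular points. When all singular
points are isolated, it gives a necessary and sufficient condition for the
conjecture.

Some cases were known. One-variable densities of rational type occur in the
theory of semiclassical moment functionals \cite{MR}. Bertola \cite{Ber}
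treated a class of two-variable functionals, and Eynard \cite{Eyn} the loop
equations of matrix models. When the drift has no poles, the conjecture is an
instance of Hien's duality between de Rham cohomology and rapid decay homology
\cite{Hien}. The difficulty lies in the poles of the drift, which every
nonconstant fermion determinant produces.

Our methods come from algebraic geometry. Lemma 1 adapts Hien's duality to
cycles with boundary; see \cite{FJ} for a relative version with single-valued
densities. The use of forms vanishing to high order on a subvariety, and the
splitting of its de Rham cohomology, go back to \cite{BH,HL}. Contact terms
reflect the failure of the Poincar\'e lemma on singular spaces found by
Reiffen \cite{Rei}. The number $\mu-\tau$ is known to measure that failure
\cite{Bri,Seb,Sai} and to count moduli of volume forms \cite{Var}; our local
count extends this computation to arbitrary exponents with positive real part.
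The use of Euler fields is modelled on the logarithmic comparison theorem
\cite{CNM,BS}.

\section{Motivation}
\label{sec:mot}

On $\C^n$ the SDE require that a linear functional $T$ vanish on all functions
\begin{equation}
A\xi=\frac1\rho\sum_i\partial_i(\rho\,\xi_i),
\end{equation}
where the $\xi_i$ are polynomials. An integral of $f\rho$ over an
$n$-dimensional contour has this property if $\rho$ vanishes on the boundary
of the contour and decays at its infinite ends.

If $\rho$ has zeroes, $A\xi$ has poles unless the vector field $\xi$ is
tangent to the zero set. Only tangent fields therefore constrain the
expectation values of polynomials. In one variable there are always enough of
them, since $z\partial_z$ rescales a neighborhood of a zero at $z=0$. In two
variables the zero set can be too rigid to admit a rescaling. Take
\begin{equation}
\rho=Fe^{-S},\qquad F=x^2y^2+x^6+y^6,
\label{eq:ex}
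\end{equation}
with any polynomial $S$ such that $S(0)=0$. Write $g_{ij}$ for the coefficient
of $x^iy^j$ in the Taylor series of $g$, and put
\begin{equation}
(T,h)=4(\rho h)_{22}-\tfrac32(\rho h)_{60}-\tfrac32(\rho h)_{06}.
\label{eq:T}
\end{equation}
For $h=A\xi$ we have $\rho h=\partial_x(Fa)+\partial_y(Fb)$ with
$(a,b)=e^{-S}\xi$. The three coefficients in (\ref{eq:T}) are then
\[
3a_{10}+3b_{01},\qquad 7a_{10}+b_{01},\qquad a_{10}+7b_{01},
\]
so $(T,A\xi)=0$. For a polynomial $f$ all three coefficients equal $f(0)$, and
\begin{equation}
(T,f)=f(0).
\end{equation}
Thus evaluation at the origin is a normalized solution of the SDE. We shall
see that it is not a combination of contour integrals, and that solutions of
this local kind account for the whole discrepancy.

\section{A general theorem}

\subsection{Definitions and statements}

{\em Definition 1 (manifold and test functions):} $X$ is a smooth irreducible
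affine algebraic variety of complex dimension $n$, with a nowhere vanishing
algebraic $n$-form $\nu$. We write $\cD$ for the polynomial functions and
$\fX$ for the polynomial vector fields on $X$.

{\em Remark 1:} This includes the product of $\C^k$ with the complexification
of a compact connected Lie group, $\nu$ being the Lebesgue-Haar form. Then
$\cD$ is the algebra of observables of \cite{MSS}. The periodic case is
$X=(\C\setminus\{0\})^n$, where $\cD$ consists of the trigonometric
polynomials.

{\em Definition 2 (densities):} A density of {\em rational type} is a possibly
multivalued function
\begin{equation}
\rho=F_1^{\alpha_1}\cdots F_l^{\alpha_l}\,e^{-S},
\end{equation}
with $0\ne F_j\in\cD$, $\alpha_j\in\C$ and $S$ a rational function on $X$. Let
$Z$ be the polar hypersurface of the drift $v=d\rho/\rho$, and let
$U=X\setminus Z$. Near a generic point of a component $\{y=0\}$ of $Z$ we have
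$\rho=u\,y^ae^{-S}$ with $u$ a unit, that is, a nowhere vanishing holomorphic
function. We call $a$ the {\em exponent} of the component. Let $Z_0$ be the
union of the components along which $S$ has no pole and $\re a>0$, and
$Z_\infty$ the union of the others. The density is {\em regular} if
$Z_\infty=\emptyset$.

{\em Definition 3 (SDE):} Put $\nabla=d+v\wedge$. For $\xi\in\fX$ define
$A\xi=\dv\xi+v(\xi)$, so that
\begin{equation}
(A\xi)\,\nu=\nabla(\iota_\xi\nu),\qquad A(f\xi)=\xi f+fA\xi .
\label{eq:leib}
\end{equation}
Let $\cH=\cD+A\fX$. The space $\cS$ of {\em solutions} consists of all linear
functionals on $\cH$ that annihilate $A\fX$.

{\em Remark 2:} In the setting of Remark 1 these are the equations of
\cite{SS,MSS}. Let $\Theta=\{\xi\in\fX\,|\,v(\xi)\in\cD\}$. Since
$\cD\cap A\fX=A\Theta$, restriction to $\cD$ identifies $\cS$ with the
functionals on $\cD$ that annihilate $A\Theta$. As $\Theta$ is the kernel of a
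$\cD$-linear map, flatness shows that at each point $p$ it generates the
module $\Theta_p$ of germs of holomorphic fields with $v(\xi)$ holomorphic.

{\em Definition 4 (contact terms):} Let $\Sigma$ be the set of points at which
$Z$ is not a simple normal crossing divisor or $S$ is indeterminate. It is
algebraic, of codimension at least two. Let $I\subset\cD$ be its ideal. A
{\em contact term} is a solution that annihilates some power of $I$. We denote
the space of contact terms by $\cC$.

{\em Definition 5 (cycles):} A {\em chain} $\gamma$ is a finite complex linear
combination of oriented semi-algebraic submanifolds of $U$ of real dimension
$n$, each carrying a continuous branch of $\rho$. It is {\em closed} if
$\int_\gamma d(\rho\eta)=0$ for all smooth forms $\eta$ with compact support
in $U$. By Stokes' theorem for semi-algebraic chains \cite{BH}, this holds
when the boundaries inside $U$ cancel. A {\em cycle} is a closed chain on
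which $\re S\to+\infty$ along every sequence that tends to infinity or to a
point of $Z_\infty$. A {\em cycle modulo $\Sigma$} is defined in the same way,
with $Z_\infty\setminus\Sigma$ in place of $Z_\infty$. We write
\begin{equation}
(T_\gamma,f)=\int_\gamma f\rho\,\nu ,
\end{equation}
and denote by $\cT$ the space of the functionals $T_\gamma$ with $\gamma$ a
cycle.

Cycles may thus end on the zeroes of $\rho$ and may run off in directions of
decay. We show below that $T_\gamma$ converges on $\cH$ for every cycle, and
that $\cT\subset\cS$. The conjecture asserts that $\cS=\cT$.

{\em Definition 6 (weak quasi-homogeneity):} $Z$ is {\em weakly
quasi-homogeneous} at $p\in Z$ if, in some holomorphic coordinates centered at
$p$, it is the zero set of a function $F$ with
\begin{equation}
\sum_i w_iz_i\partial_iF=F,\qquad w_i\ge0 .
\label{eq:euler}
\end{equation}
Let $B\subset\Sigma$ be the Zariski closure of the set of points of $Z$ where
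this fails.

{\bf Theorem 1:} Let $\rho$ be of rational type. There are an integer $r$ and
cycles modulo $\Sigma$, $\gamma_1,\dots,\gamma_k$, such that every solution
$T$ satisfies
\begin{equation}
(T,f)=\sum_{i=1}^k c_i\,(T_{\gamma_i},f)\qquad\forall f\in I^r
\end{equation}
with constants $c_i\in\C$ and absolutely convergent integrals. If
$\Sigma=\emptyset$, then $\cS=\cT$.

{\bf Theorem 2:} Let $\rho$ be regular. Then $\cT$ is finite-dimensional and
\begin{equation}
\cS=\cT\oplus\cC .
\label{eq:split}
\end{equation}
Every contact term annihilates a power of the ideal of $B$. In particular,
$\cS=\cT$ if $Z$ is weakly quasi-homogeneous at all its points.

For an isolated singular point $p$ of $Z$, let $F$ be a reduced local equation
of $Z$ and $\cO_p$ the ring of holomorphic germs. The Milnor and Tjurina
numbers are
\[
\mu_p=\dim\cO_p/(\partial_1F,\dots,\partial_nF),\qquad
\tau_p=\dim\cO_p/(F,\partial_1F,\dots,\partial_nF).
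\]
By K.~Saito's theorem \cite{Sai}, $\mu_p=\tau_p$ if and only if the
singularity is quasi-homogeneous, that is, (\ref{eq:euler}) can be achieved
with all $w_i>0$.

{\bf Theorem 3:} Let $\rho$ be regular and let $p$ be an isolated singular
point of $Z$. The solutions that annihilate a power of the maximal ideal of
$p$ form a space $\cC_p$ of dimension $\mu_p-\tau_p$. If all singular points
of $Z$ are isolated, then
\begin{equation}
\dim\cS=\dim\cT+\sum_p(\mu_p-\tau_p).
\label{eq:count}
\end{equation}
In that case $\cS=\cT$ if and only if all of them are quasi-homogeneous.

{\em Remark 3:} For $n=1$ the set $\Sigma$ is empty, so Theorem 1 recovers the
result of \cite{SS} for rational type, with branch points allowed and without
genericity assumptions. For $n=2$ the singular points of $Z$ are always
isolated, so (\ref{eq:count}) holds for every regular density.

{\em Remark 4:} Every density of rational type is regular on the affine
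variety $X\setminus Z_\infty$, and the cycles there are the same as on $X$.
Theorems 2 and 3 thus apply to all such densities once test functions with
poles on $Z_\infty$ are admitted.

We prove Theorems 1 and 2 in the rest of this section, and Theorem 3 in
Appendix \ref{appB}.

\subsection{Resolution and two lemmas}

Apply resolution of singularities, in the form that leaves the simple normal
crossing locus unchanged \cite[Thm.~10.45]{Kol}, to a projective closure of
the graph of $S$. This gives a smooth projective variety $\bar Y\supset U$
such that
\begin{itemize}
\item $\bar Y\setminus U$ is a simple normal crossing divisor;
\item $S$ extends to a morphism $\bar Y\to\mathbb P^1$;
\item the part $Y$ of $\bar Y$ over $X$ has a projective map $\pi:Y\to X$
which is an isomorphism exactly over $X\setminus\Sigma$.
\end{itemize}
Since $X$ is smooth, $\pi$ is the blow-up of an ideal $\fa\subset\cD$ with
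zero set $\Sigma$ \cite[II.7.17, Ex.~II.7.11]{Har}. Write $\fa\cO_Y=\cO_Y(-G)$.
The divisor $G$ has support $\pi^{-1}(\Sigma)$, and $-G$ is ample relative to
$\pi$. By Serre's theorems, every coherent sheaf $\cG$ on $Y$ satisfies, for
large $m$,
\begin{equation}
\begin{gathered}
H^j(Y,\cG(-mG))=0\quad(j>0),\\
\Gamma(Y,\cG(-(m+1)G))=\fa\,\Gamma(Y,\cG(-mG)).
\end{gathered}
\label{eq:serre}
\end{equation}

We split $\bar Y\setminus U$ into two divisors. The divisor $E=\bigcup E_i$
consists of the closures of the strict transforms of the components of $Z_0$,
and of those components of $G$ along which $S$ has no pole. The divisor $D$
consists of all remaining components. It contains the poles of $S$ and the
part of $\bar Y$ at infinity. A chain is called {\em decaying} if
$\re S\to+\infty$ as its points approach $D$. A decaying closed chain is a
cycle modulo $\Sigma$.

Let $a_i$ be the exponent of $\rho$ along $E_i$. A divisor $\Delta=\sum k_iE_i$
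is {\em admissible} if $\re a_i+k_i>0$ for all $i$. On $\bar Y\setminus D$ we
consider the complex of algebraic logarithmic forms
\begin{equation}
K_\Delta^q=\Omega^q(\log E)(-\Delta),\qquad\text{with differential }\nabla .
\end{equation}
A global section $\omega$ of $K^n_\Delta$ has a class $[\omega]$ in its $n$-th
hypercohomology.

{\bf Lemma 1:} Let $\Delta$ be admissible.\\
a) The space $\HH=\HH^n(\bar Y\setminus D,K_\Delta)$ is finite-dimensional.
It does not depend on $\Delta$: inclusions of these complexes induce
isomorphisms.\\
b) Every decaying closed chain $\gamma$ defines a functional $\ell_\gamma$ on
$\HH$ with $\ell_\gamma[\omega]=\int_\gamma\rho\,\omega$, the integral being
absolutely convergent.\\
c) Every linear functional on $\HH$ is of the form $\ell_\gamma$.\\
d) The holomorphic version of $K_\Delta$ has exact stalks at all points of
$E\setminus D$.

The proof is in Appendix \ref{appA}. The next lemma connects $\HH$ with the
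SDE. It plays the role of Lemma 1 of \cite{SS}, which says that a test
function with vanishing periods lies in the image of $A$.

{\bf Lemma 2:} a) For large $r$, the class $[f\nu]\in\HH$ is defined for all
$f\in I^r$, and $[f\nu]=0$ implies $f\in A\fX$.\\
b) If $\rho$ is regular, the map $I^r\to\HH$, $f\mapsto[f\nu]$, is surjective
for every $r$.

{\em Proof:} Let $W$ be the reduced divisor $Y\setminus U$, and let $\Pi$ be
the polar divisor of $S$ on $Y$, with multiplicities. Since $v$ is a section of
$\Omega^1_Y(\log W)(\Pi)$, the sheaves
\begin{equation}
\Lambda_m^q=\Omega_Y^q(\log W)\bigl(-W-mG+(q-n+1)\Pi\bigr)
\end{equation}
form a complex under $\nabla$. For large $m$ its restriction to $Y\setminus D$
is $K_\Delta$ with $\Delta$ admissible.

We claim that this restriction does not change the hypercohomology. It amounts
to allowing arbitrary poles along $D\cap Y$, which we do one order at a time.
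It is enough to show that each quotient $\Lambda_m(C+W_i)/\Lambda_m(C)$ is
exact, where $W_i$ is a component of $D\cap Y$ and $C\ge0$ records the poles
added so far. The two arguments below are the standard ones for irregular and
for logarithmic connections \cite{ESY,EV}.

First let $W_i$ be a component of $\Pi$. The differential of the quotient is
then $-dS\wedge$. Locally $1/S$ is a unit times a monomial, so $dS$ is a
nowhere vanishing section of $\Omega^1_Y(\log W)(\Pi)$ along $W_i$. The
quotient is the Koszul complex of this section, and is exact. We may therefore
remove $\Pi$.

Each remaining $W_i=\{y=0\}$ is the strict transform of a component of
$Z_\infty$ whose exponent satisfies $a\ne0$ and $\re a\le0$. Let $k\ge0$ be
the multiplicity of $W_i$ in $C$, and let $\iota$ be contraction with
$y\partial_y$ in local coordinates adapted to $W$. On the quotient,
$\nabla\iota+\iota\nabla$ is multiplication by $a-k\ne0$. This proves the
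claim.

By (\ref{eq:serre}) the sheaves $\Lambda^q_m$ have no higher cohomology for
large $m$. Hence
\begin{equation}
\HH=\Gamma(Y,\Lambda_m^n)\big/\nabla\,\Gamma(Y,\Lambda_m^{n-1}).
\label{eq:global}
\end{equation}
Fix such an $m$. We have $\Lambda^n_m=\Omega_Y^n(\Pi-mG)$, so
$I^r\nu\subset\Gamma(Y,\Lambda^n_m)$ as soon as $I^r\subset\fa^m$. If
$f\in I^r$ has zero class, then $f\nu=\nabla\eta$ with $\eta$ a section of
$\Lambda_m^{n-1}\subset\Omega_Y^{n-1}$. The form $\eta$ has no poles on
$X\setminus\Sigma$. As $\Sigma$ has codimension at least two, it has no poles
on $X$. Thus $\eta=\iota_\xi\nu$ with $\xi\in\fX$, and $f=A\xi$. This proves a).

If $\rho$ is regular, then $\Pi=0$, and in the same way
$\Gamma(Y,\Lambda^n_m)\subset\cD\nu$. By (\ref{eq:serre}),
\[
\Gamma(Y,\Lambda^n_{m+r})=\fa^r\,\Gamma(Y,\Lambda^n_m)\subset I^r\nu .
\]
Now b) follows from (\ref{eq:global}) with $m+r$ in place of $m$. \qed

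\subsection{Proof of Theorem 1 and of the decomposition}

We first check that $\cT\subset\cS$. By Remark 4 we may assume that $\rho$ is
regular. Then $D=\bar Y\setminus Y$, so the cycles are exactly the decaying
closed chains. All $a_i$ have positive real part, so $\Delta=0$ is admissible.
The forms $f\nu$, $\iota_\xi\nu$ and $\nabla(\iota_\xi\nu)$ are global sections
of $K_0$. By Lemma 1, $T_\gamma$ converges on $\cH$ and
\begin{equation}
(T_\gamma,h)=\ell_\gamma[h\nu],\qquad (T_\gamma,A\xi)=0 .
\label{eq:Tl}
\end{equation}

{\em Proof of Theorem 1:} Take $r$ as in Lemma 2a. A solution $T$ vanishes on
the kernel of $I^r\to\HH$, because this kernel lies in $A\fX$. On $I^r$ it is
therefore given by a linear functional on $\HH$. By Lemma 1 we can choose
$\gamma_1,\dots,\gamma_k$ such that the $\ell_{\gamma_i}$ form a basis of
$\HH^*$. This proves the first assertion.

If $\Sigma=\emptyset$, then $I^r=\cD$ and the $\gamma_i$ are cycles. Two
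solutions that agree on $\cD$ agree on $\cH$, so $\cS=\cT$. \qed

{\em Proof of (\ref{eq:split}):} For regular $\rho$ the $\gamma_i$ are cycles,
so Theorem 1 gives $\cS=\cT+\cC$. If $T_\gamma$ annihilates a power of $I$,
then $\ell_\gamma=0$ by Lemma 2b, and $T_\gamma=0$ by (\ref{eq:Tl}). Hence the
sum is direct and $\cT\cong\HH^*$. \qed

\subsection{The support of a contact term}

{\em End of the proof of Theorem 2:} Let $T\in\cC$, and consider the ideal
\[
J=\{g\in\cD\,|\,(T,fg)=0\ \ \forall f\in\cD\}.
\]
It contains a power of $I$. By the Nullstellensatz it suffices to show that
its zero set lies in $B$. For $\eta\in\Theta$ the SDE give
$(T,\eta f)+(T,fA\eta)=0$ for all $f\in\cD$. Therefore
\begin{equation}
\eta\in\Theta,\quad\eta\cD\subset J\qquad\Longrightarrow\qquad A\eta\in J .
\label{eq:star}
\end{equation}
Taking $\eta=g\xi$ with $g\in J$ and $\xi\in\Theta$, we find from
(\ref{eq:leib}) that $\xi J\subset J$. All fields in $\Theta$ are thus tangent
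to each irreducible component of the zero set of $J$.

Suppose that one such component $V\subset\Sigma$ is not contained in $B$.
Choose a smooth point $p$ of $V$, outside $B$ and outside the other
components, at which the evaluation map $\Theta\to T_pV$ has its maximal rank
$s$. Let $\fp$ and $\fm$ be the ideals of $V$ and $p$.

We construct a field in $\Theta$ that vanishes on $V$. The Euler field $\xi$
of (\ref{eq:euler}) is tangent to each local branch $\{F_j=0\}$ of $Z$, so
$\xi F_j=\lambda_jF_j$. The number $\lambda_j(p)$ is the weighted degree of the
lowest Taylor term of $F_j$, hence nonnegative. These numbers do not all
vanish, since $\xi F=F$. All exponents have positive real part, so
$\re v(\xi)(p)>0$. By Remark 2 we may replace $\xi$ by an element of $\Theta$
with the same $1$-jet at $p$ and the same value of $v(\xi)(p)$.

Choose $\xi_1,\dots,\xi_s\in\Theta$ independent at $p$. On $V$ near $p$, the
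field $\xi$ is a combination of the $\xi_i$ with rational coefficients that
are regular and zero at $p$. Clearing denominators, we obtain a field
\[
\zeta=h\xi-\sum_i g_i\xi_i\in\Theta,\qquad h(p)=1,\quad g_i(p)=0,
\]
which vanishes on $V$. Its linearization at $p$ is zero on $T_pV$. On
$T_pX/T_pV$ it agrees with that of $\xi$, because $\xi_i(p)\in T_pV$. Its
eigenvalues are therefore nonnegative. Also $v(\zeta)(p)=v(\xi)(p)$, and hence
\begin{equation}
\re(A\zeta)(p)>0 .
\end{equation}

In the localization of $\cD$ at $\fm$, the ideal $J$ is proper and contains a
power of $\fp$. Let $k\ge0$ be such that it contains $\fp^{k+1}$ but not
$\fp^k$. After multiplying $\zeta$ by a polynomial equal to $1$ at $p$, we have
$g\,\zeta\cD\subset J$ for all $g\in\fp^k$. By (\ref{eq:star}),
\[
\zeta g+gA\zeta\in J\cap\fp^k\qquad\forall g\in\fp^k .
\]
The left side defines a linear operator on $\fp^k/\fm\fp^k$, which is the
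$k$-th symmetric power of the conormal space of $V$ at $p$. Each eigenvalue of
this operator is $(A\zeta)(p)$ plus a sum of $k$ nonnegative numbers. It is
therefore invertible, and $\fp^k=(J\cap\fp^k)+\fm\fp^k$. Nakayama's lemma gives
$\fp^k\subset J$ in the localization, a contradiction. \qed

\section{Special instances of the theorem}

\subsection{Models without contact terms}

In the following examples $S\in\cD$ is arbitrary and all exponents have
positive real part. In each case $B=\emptyset$, so the conjecture holds by
Theorem 2.

{\em Example 1:} $Z$ is smooth, or has normal crossings, or is a union of
hyperplanes in $\C^n$. The last case includes the densities
$\prod_{i<j}(z_i-z_j)^\beta e^{-S}$, where $S$ need not be symmetric or a sum
of one-variable terms.

{\em Example 2:} Let $\rho=\det(M(z)+C)^\alpha e^{-S}$, with $M$ a polynomial
matrix on $X$, for instance a lattice Dirac operator. By Sard's theorem, for
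almost every constant matrix $C$ the map $M+C$ is transverse to the manifolds
of matrices of fixed rank. At a point of corank $k$, the determinant is a unit
times the determinant of a $k\times k$ Schur complement. By transversality the
entries of this complement are part of a coordinate system. So $Z$ is
homogeneous in these coordinates.

{\em Example 3 (heavy dense QCD):} Let $X$ be a product of copies of
$\mathrm{SL}(N,\C)$, one for each link of a finite lattice, and let
\begin{equation}
\rho=e^{-S}\prod_{\bf x}\det(1+hL_{\bf x})^\alpha
\det(1+h'L_{\bf x}^{-1})^\alpha .
\end{equation}
Each Polyakov loop $L_{\bf x}$ can replace one temporal link as an independent
variable. It is therefore enough to show the following. For distinct nonzero
$c_j$ and any $L_0\in\mathrm{SL}(N,\C)$, each $\det(L-c_j)$ is a unit times a
homogeneous polynomial, in one coordinate system centered at $L_0$.

Let $V_j=\ker(L_0-c_j)$. These spaces are independent. Suppose first that they
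do not span $\C^N$. A variation $\delta L$ can then be prescribed freely on
$\bigoplus V_j$ while keeping $\mathrm{tr}\,L_0^{-1}\delta L=0$. The
differential of the Schur complement of $L-c_j$ is the map
$V_j\to\mathrm{coker}(L_0-c_j)$ induced by $\delta L$. The entries of all these
complements are thus jointly part of a coordinate system, and we conclude as
in Example 2.

If the $V_j$ span $\C^N$, write $L=e^{R}L_0e^{Q}e^{-R}$, where $R$ has zero
diagonal blocks and $Q=\bigoplus Q_j$ is block diagonal and traceless. Then
$(R,Q)$ are local coordinates, and $\det(L-c_j)$ is a unit times $\det Q_j$.

\subsection{Models with contact terms}

{\em Example 4:} For the density (\ref{eq:ex}) we have
$xF_x+yF_y=6F-2x^2y^2$. A singular point of $Z$ therefore has $xy=0$, and so
is the origin. There $\mu=13$ and $\tau=12$. Hence $\dim\cS=\dim\cT+1$, and
$\cC$ is spanned by the functional (\ref{eq:T}). For $S=x^2+y^2$ this is a
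nonnegative integrable density on $\R^2$.

On any $X$ with $n\ge2$, choose $x,y,z_3,\dots,z_n\in\cD$ that are local
coordinates centered at some point, and replace $F$ by $F+\sum z_i^2$. This
does not change $\mu$ and $\tau$. By Theorems 2 and 3, the conjecture fails
for $\rho=Fe^{-S}$ on every such $X$ and for every $S\in\cD$.

One might hope to exclude contact terms by requiring that $T$ come from a
probability measure with good decay, as in CL. This does not help. The next
statement is in the spirit of the positive representations of \cite{Wei}.

{\bf Proposition 1:} For the density (\ref{eq:ex}) there is a probability
measure with compact support in $U$ whose expectation values satisfy all SDE
and are not a linear combination of cycle integrals.

{\em Proof:} We represent the functional $T$ of (\ref{eq:T}). The torus
$|x|=2$, $|y|=1$ lies in $U$. Cauchy's formula on this torus extends $T$ to
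all holomorphic functions on $U$, continuously for locally uniform
convergence. We claim that some compact set $M\subset U$ satisfies
\begin{equation}
\re(T,h)\le\sup_M\re h\qquad\forall h\in\cH .
\label{eq:dom}
\end{equation}
Otherwise, subtracting constants, we find $h_j\in\cH$ with $(T,h_j)=0$ and
$\re h_j<0$ on compact sets exhausting $U$. Normalize them by $|h_j(z_0)|=1$ at
a fixed point $z_0$. By Harnack's inequality and Montel's theorem, a
subsequence converges locally uniformly to some $h$ with $\re h\le0$ on $U$.
The bounded function $e^h$ extends to $\C^2$, so $h$ is constant. Then
$h=(T,h)=0$, which contradicts $|h(z_0)|=1$.

By (\ref{eq:dom}) and the Hahn-Banach and Riesz theorems, there is a
probability measure on $M$ under which $\re h$ has mean $\re(T,h)$ for all
$h\in\cH$. Applying this also to $ih$ shows that it represents $T$. \qed

{\em Example 5:} On $\C^3$ take $\rho=Fe^{-S}$ with $S$ a polynomial and
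\begin{equation}
F=x^8+y^8+x^4y^2+z\,x^2y^4 .
\end{equation}
A field $\xi=(a,b,c)$ lies in $\Theta$ if and only if $\xi F=\lambda F$ for a
polynomial $\lambda$. Expand in $x$ and $y$, with coefficients polynomial in
$z$. The monomials $x^7$ and $y^7$ give $a_{00}=b_{00}=0$. The monomials
$x^8$, $y^8$ and $x^4y^2$ give
\[
8a_{10}=8b_{01}=4a_{10}+2b_{01}=\lambda_{00},
\]
so $a_{10}=b_{01}=\lambda_{00}=0$. The monomial $x^2y^4$ then gives
$c_{00}=0$. Hence $A\xi=\dv\xi+\lambda-\xi S$ vanishes on the $z$-axis. By
Remark 2, evaluation at any point of this axis is a solution. Thus $\cS$ is
infinite-dimensional, and no finite family of contours of any kind can span it.

\section{Conclusions and outlook}

In several variables the SDE have two kinds of solutions for a regular
density: integrals over cycles, and contact terms at points where the zero set
is not weakly quasi-homogeneous. The conjectured extension of the theorem of
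Salcedo and Seiler holds exactly when the second kind is absent. In two
variables, and whenever the singular points are isolated, this happens if and
only if the zero set is locally quasi-homogeneous.

Several questions remain. For nonisolated singular points we have only a
sufficient geometric condition for $\cC=0$. We do not know whether it is met
by the determinant of full lattice QCD with a scalar mass term. When $\rho$ is
singular on $\Sigma$ and the test functions are kept polynomial, Theorem 1
describes the solutions on $I^r$ only. The one-variable theorem of \cite{SS}
also covers meromorphic densities that are not of rational type, and we have
not extended that part of it.

Finally, we have assumed the SDE throughout, rather than the weaker
stationarity conditions of the CL process. Proposition 1 shows that positivity
and the absence of tails do not rule out contact terms. Whether an actual CL
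equilibrium can contain one is open. The density (\ref{eq:ex}) would be a
simple test case.

\appendix

\section{Periods of decaying chains}
\label{appA}

We prove Lemma 1 in four steps.

{\em Step 1: the local complex.} Near a point of $\bar Y$ choose coordinates
$(x,y,w)$ with $D=\{\prod x_j=0\}$ and $E=\{\prod y_i=0\}$. Then
$\rho=u\,x^by^ae^{-S}$, with $u$ a unit. If $S$ is finite at the point, we can
absorb $e^{-S}$ in $u$. Otherwise, rescaling one $x_j$ by a unit makes $S$ a
monomial $x^{-e}$.

Let $\varpi:\tilde Y\to\bar Y$ be the real oriented blow-up along $D$, which
replaces each $x_j$ by polar coordinates. Let $\cA$ be the sheaf on $\tilde Y$
of functions that are holomorphic off $D$ and locally bounded by a power of
$|\prod x_j|^{-1}$. We use two known facts.
\begin{itemize}
\item[(H1)] $R\varpi_*\cA=\cO_{\bar Y}(*D)$, the sheaf of meromorphic functions
with poles on $D$ \cite[II.1.1]{Sab}.
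\item[(H2)] For a density $u\,x^b$ or $u\,x^b\exp(-x^{-e})$, the complex of
forms with coefficients in $\cA$ and differential $\nabla$ has local
cohomology in degree zero only \cite[Prop.~4.3 of the arXiv version]{Hien}.
\end{itemize}
Put $\cK^q=\cA\otimes\Omega^q(\log E)(-\Delta)$. By (H1) and the GAGA
comparison theorem, $\HH=\HH^n(\tilde Y,\cK)$.

At a point over $y_1=0$, write sections of $\cK$ as $u^{-1}y^k$ times forms in
the frame $dx_j/x_j$, $dy_i/y_i$, $dw$. Let $\iota$ be contraction with
$y_1\partial_{y_1}$. Then $\nabla\iota+\iota\nabla$ acts on the coefficients
as $y_1\partial_{y_1}+a_1+k_1$. Since $\re a_1+k_1>0$, it has the inverse
\[
g\longmapsto\int_0^1t^{a_1+k_1-1}g(x,ty_1,y_2,\dots,w)\,dt ,
\]
which preserves $\cA$. So $\cK$ is exact over $E$. In particular d) holds.

Away from $E$, (H2) shows that the only local cohomology consists of the
multiples of $\rho^{-1}$ that belong to $\cA$. Let $Q\subset\tilde Y$ be the
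closed set of points that lie over $E$ or satisfy $S=\infty$ and
$\cos\arg S\ge0$. We conclude that $\cK$ is exact on $Q$, and resolves the
local system $\C\rho^{-1}$ on the complement of $Q$.

{\em Step 2: topology.} Let $\cF$ be the direct image on $\tilde Y$ of the
complex of all smooth forms on $U$, with differential $\nabla$. A subscript
$0$ denotes the subsheaf of sections that vanish near $Q$. By Step 1 and the
Poincar\'e lemma, both inclusions
\begin{equation}
\cK\longleftarrow\cK_0\longrightarrow\cF_0
\label{eq:qis}
\end{equation}
are quasi-isomorphisms. The sheaves $\cF_0^q$ are fine.

Let $\hat Y$ be the real oriented blow-up along $D\cup E$, and $\hat Q$ the
preimage of $Q$. The space $\hat Y$ is compact and semi-algebraic, and is a
topological manifold with interior $U$. The local system $\cL=\C\rho$ extends
to it. By de Rham's theorem,
\begin{equation}
\HH\cong H^n\bigl(\Gamma(\tilde Y,\cF_0)\bigr)\cong H_n(\hat Y,\hat Q;\cL)^*,
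\label{eq:dR}
\end{equation}
where the last isomorphism is given by integration. The right side is
finite-dimensional and does not depend on $\Delta$. This proves a).

{\em Step 3: integration.} Let $\cE\subset\cF$ consist of the forms $\eta$ such
that the coefficients of $\eta$ and $\nabla\eta$ are locally
$O(|y^k|\,|\prod x_j|^{-M})$ for some $M$. Here coefficients refer to the real
and imaginary parts of the frame used above. This is a complex of fine sheaves
containing $\cK$.

Let $\gamma$ be a decaying closed chain. The infimum of $\re S$ over the points
of $\gamma$ within distance $t$ of $D$ is a semi-algebraic function of $t$. It
tends to $+\infty$ as $t\to0$, so it exceeds $c\,t^{-\epsilon}$ for small $t$
and some $c,\epsilon>0$. Thus $e^{-S}$ decays on $\gamma$ faster than any power
of $\prod x_j$.

Cover $\hat Y$ by finitely many small semi-algebraic boxes in polar
coordinates. Each submanifold of $\gamma$ meets each box in finitely many
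connected pieces, on each of which $\rho$ is one branch defined on the box.
For a global section $\eta$ of $\cE$, the coefficients of $\rho\eta$ on such a
piece are $O(\prod r^\delta)$ for some $\delta>0$, the product running over
all radii $r=|x_j|,|y_i|$. The projection of a piece to any $n$ of the real
coordinates has fibers of bounded finite cardinality outside a null set, by
semi-algebraicity. Since $\int_0^1r^{\delta-1}dr<\infty$, the area formula
shows that $\int_\gamma\rho\eta$ converges absolutely when $\eta$ has degree
$n$.

Next choose a positive smooth function $\sigma$ on $U$ that is locally
$\prod r^2$ times a positive smooth function on $\bar Y$. Put
$\chi_\epsilon=\chi(\sigma/\epsilon)$, where $\chi$ is smooth, equal to $0$
near $0$ and equal to $1$ on $[1,\infty)$. Then $\chi_\epsilon$ has compact
support in $U$. The coefficients of $d\chi_\epsilon$ are uniformly bounded and
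tend to zero pointwise. For $\eta$ of degree $n-1$, dominated convergence gives
\[
\int_\gamma\rho\,\nabla\eta
=\lim_{\epsilon\to0}\int_\gamma d(\chi_\epsilon\,\rho\eta)=0 .
\]
Integration over $\gamma$ is thus a functional on $H^n(\Gamma(\tilde Y,\cE))$.
Its composition with the natural map from $\HH$ is $\ell_\gamma$. This proves b).

{\em Step 4: existence of cycles.} Let $Q^\circ\subset\hat Q$ consist of the
points that lie over $E\setminus D$ or satisfy $S=\infty$ and $\cos\arg S>0$.
Consider a small box around a point of $\hat Q$. We claim that it meets
$Q^\circ$ in a nonempty contractible set.

If the box has points with $S=\infty$ and $\cos\arg S>0$, the angles satisfying
this inequality form a convex set, because $S=x^{-e}$. Move all angles linearly
to a point of that set, and then shrink all radii and $w$ to zero. This
contraction stays in $Q^\circ$. If there are no such points, the intersection
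is defined by $\prod|y_i|=0$ and $\prod|x_j|\ne0$, and is a product of
contractible sets. This proves the claim. Moreover, every small box in $\hat Y$
meets $U\cup Q^\circ$ in a set that is star-shaped about an interior point.

By the Leray spectral sequence, the inclusions $Q^\circ\subset\hat Q$ and
$U\cup Q^\circ\subset\hat Y$ induce isomorphisms in cohomology with local
coefficients, hence also in homology. Therefore
\[
H_n(U\cup Q^\circ,Q^\circ;\cL)\cong H_n(\hat Y,\hat Q;\cL).
\]
Triangulate $\hat Y$ semi-algebraically, with smooth open simplices,
compatibly with $U$ and $Q^\circ$ \cite[Sec.~9.2]{BCR}. After a barycentric
subdivision, the pair $(U\cup Q^\circ,Q^\circ)$ deformation retracts onto the
pair formed by the closed simplices it contains. Every class is thus
represented by a simplicial relative cycle with compact support in
$U\cup Q^\circ$. Its open $n$-simplices in $U$ form a closed chain $\gamma$.
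This chain is decaying, since over $D$ it accumulates only at points with
$S=\infty$ and $\cos\arg S>0$.

Finally, by (\ref{eq:qis}) every class in $\HH$ comes from $\cK_0$. Its image
in $H^n(\Gamma(\tilde Y,\cE_0))$ is represented by a form vanishing near $Q$.
The same form represents its images in the cohomology of $\cE$ and of $\cF_0$.
So $\ell_\gamma$ is the functional that (\ref{eq:dR}) assigns to the class of
$\gamma$. This proves c). \qed

\section{Counting the contact terms}
\label{appB}

We prove Theorem 3. Let $p$ be an isolated singular point of $Z$, so that
$n\ge2$. From now on $\Omega^q$ denotes germs of holomorphic forms at $p$, and
$\fm$ is the maximal ideal of $\cO_p$.

\subsection{Reduction to a local complex}

Let $R^q\subset\Omega^q$ be the forms whose pullback to the smooth part of $Z$
vanishes. They form a complex under $\nabla$, as one checks at smooth points of
$Z$ and extends by Hartogs' theorem. We have $R^n=\Omega^n$ and
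$R^{n-1}=\{\iota_\xi\nu\,|\,\xi\in\Theta_p\}$. Hence
$H^n(R)\cong\cO_p/A\Theta_p$.

Fix a large $m$, and let $L^q$ be the stalk at $p$ of the direct image under
$\pi$ of the holomorphic version of $\Lambda_m^q$. The higher direct images
vanish, by (\ref{eq:serre}) and GAGA. So $L$ computes the hypercohomology of
$\Lambda_m$ along $\pi^{-1}(p)$, and Lemma 1d shows that $L$ is exact.

The modules $L^q\subset R^q$ are stalks of coherent sheaves that agree on a
punctured neighborhood of $p$. Thus $R^q/L^q$ is finite-dimensional, and for
large $r$
\[
\fm^r\nu\subset L^n=\nabla L^{n-1}\subset(A\Theta_p)\,\nu .
\]
Every functional on $\cO_p/A\Theta_p$ therefore depends on a finite jet only.
Now $\Theta$ generates $\Theta_p$, and $A(\fm^{r+1}\Theta_p)\subset\fm^r$. With
Remark 2 this gives
\begin{equation}
\cC_p\cong H^n(R)^* .
\end{equation}
Multiplying $\rho$ by a unit conjugates $\nabla$ and does not change this
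dimension. We may thus take $\rho=\prod F_j^{a_j}$, where the $F_j$ define the
local branches of $Z$ and $\re a_j>0$.

\subsection{Equal exponents}

Let $\rho=F^a$ with $F$ reduced. This covers $n\ge3$, since two branches would
meet in a set of positive dimension. Multiplication by $F$ gives
\begin{equation}
H^n(R)\cong\frac{\Omega^n+\nabla\Omega^{n-1}}{\nabla\Omega^{n-1}}
\cong\frac{F\Omega^n+dF\wedge\Omega^{n-1}}{M},
\label{eq:M}
\end{equation}
where $M=\{F\,d\eta+a\,dF\wedge\eta\,|\,\eta\in\Omega^{n-1}\}$. The last
numerator has codimension $\tau_p$ in $\Omega^n$. We show that $M$ has
codimension $\mu_p$.

We use the following results of Brieskorn, Sebastiani and Malgrange
\cite{Bri,Seb,Mal}. Let $t$ act as multiplication by $F$, and put
\[
H''=\Omega^n/(dF\wedge d\Omega^{n-2}),\qquad
H'=(dF\wedge\Omega^{n-1})/(dF\wedge d\Omega^{n-2}).
\]
These are free $\C\{t\}$-modules of rank $\mu_p$, and $\dim H''/H'=\mu_p$. The
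rule $\partial_t[dF\wedge\eta]=[d\eta]$ defines a regular singular connection on
$H''[t^{-1}]$. Moreover, $H'$ is contained in the $\C\{t\}$-lattice $V$ that has
a basis in which $t\partial_t$ is a constant matrix with eigenvalues in $(0,1]$.

Taking $\eta$ exact shows that $M$ contains $dF\wedge d\Omega^{n-2}$. The image
of $M$ in $H''$ is $(t\partial_t+a)H'$. Since $\re a>0$, the operator
$t\partial_t+a$ is bijective on $V$, as one sees from power series. Hence $H'$
and $(t\partial_t+a)H'$ have the same finite codimension in $V$. Both lie in
$V\cap H''$, so they also have the same codimension in $H''$, namely $\mu_p$.
By (\ref{eq:M}), $\dim H^n(R)=\mu_p-\tau_p$.

\subsection{Unequal exponents}

Only $n=2$ remains. We show that $\dim H^2(R)$ does not depend on the exponents.
The proof of Lemma 1d is local and applies to any $a_j$ with positive real
parts, so $L$ is exact for all of them.

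We have $H^0(R)=0$, because $\rho^{-1}$ is not holomorphic at $p$. Let
$\eta\in R^1$ satisfy $\nabla\eta=0$. Its pullback is a closed section of
$\Omega^1(\log E)$ near $\pi^{-1}(p)$. By Lemma 1d with $\Delta=0$, it has
unique local primitives along $\pi^{-1}(p)$. They glue and descend to a germ
$h\in\cO_p$ with $\nabla h=\eta$. Then $hv=\eta-dh$ is holomorphic, so $h$
vanishes on $Z$, that is, $h\in R^0$. Thus $H^1(R)=0$.

Since $L$ is exact, $R$ and $R/L$ have the same cohomology. Therefore
\[
\dim H^2(R)=\sum_{q=0}^2(-1)^q\dim R^q/L^q .
\]
The modules on the right do not involve the exponents. So the value is the one
found for equal exponents, and $\dim\cC_p=\mu_p-\tau_p$ in all cases.

\subsection{The global count}

Suppose that all singular points of $Z$ are isolated. They are then finite in
number and include $\Sigma$. Those outside $\Sigma$ are normal crossings and
have $\cC_p=0$. Let $T\in\cC$ annihilate $I^r$. For $p\in\Sigma$ choose
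$e_p\in\cD$ equal to $1$ at $p$ and to $0$ at the other points of $\Sigma$, in
each case modulo the $(r+1)$-st power of the maximal ideal. Put
$(T_p,f)=(T,e_pf)$. For $\xi\in\Theta$ we have $\xi e_p\in I^r$, so
\[
(T_p,A\xi)=(T,A(e_p\xi))-(T,\xi e_p)=0 .
\]
Thus $T_p\in\cC_p$ and $T=\sum T_p$. Finite jets at distinct points are
independent, so $\cC=\bigoplus_p\cC_p$. Together with (\ref{eq:split}) this
gives (\ref{eq:count}), and the last assertion of Theorem 3 follows from
Saito's theorem. \qed

\end{document}
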